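\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The optimal matrix size in the Waring problem]{The Optimal Matrix Size in the Waring Problem for Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonscalar trace zero matrix in $M_n(F)$ is a difference of two values of a given noncommutative polynomial of degree $m\ge1$ as soon as $n>m/2$. Here $F$ is any infinite field, or any finite field with at least $(m+1)^3$ elements. The difference may be replaced by a linear combination with any prescribed nonzero coefficients whose sum is zero, and with three or more coefficients the scalar trace zero matrices are covered as well. The bound on $n$ and the number of summands are best possible.
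\end{abstract}

\maketitle

\section{Introduction}

A theorem of Larsen, Shalev, and Tiep \cite{LST} says that two values of a fixed nontrivial word suffice to express every element of a large finite non-abelian simple group as a product. The analogous questions for algebras were first considered by Bre\v sar \cite{B} and by Bre\v sar and \v Semrl \cite{BS1}; see \cite{BM} for a survey.

The central one is \cite[Question 4.8]{BS1}. It concerns a noncommutative polynomial $f$ of degree $m\ge1$ and asks whether all trace zero matrices in $M_n(F)$ are differences of two values of $f$ once $n$ is large. Two answers are known for algebraically closed fields of characteristic $0$. Bre\v sar and \v Semrl \cite{BS2} obtained linear combinations of three values, with prescribed nonzero coefficients of sum zero, for $n\ge m-1$. Bre\v sar and Vol\v ci\v c \cite{BV} obtained differences of two values, for $n$ beyond a bound that exceeds $m^2/4$. On the other hand, no such result can hold for $n\le m/2$, since $f$ may then vanish on $M_n(F)$.

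We will close this gap. If $F$ is any field of characteristic $0$ and $n>m/2$, then every trace zero matrix $T\in M_n(F)$ has the form
$$T=A_1-A_2\quad\text{with}\quad A_1,A_2\in f(M_n(F)).$$
For nonscalar $T$, the same is true over every field with at least $(m+1)^3$ elements. Over all these fields, and in the same range of $n$, we also obtain the conclusion of \cite{BS2} for all trace zero matrices, scalar or not. An example shows that scalar matrices must in general be excluded when only two summands are allowed. We have not been able to decide whether the restriction on the size of a finite field is necessary.

Section 2 deals with differences of two matrices from one cyclic similarity class. The difficulty there is that these matrices need not have an eigenvalue in $F$. In Section 3 we show that $f$ has cyclic values whenever $n>m/2$, and deduce the main theorem.

\section{A linear algebraic result}

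We write the characteristic polynomial of $X\in M_n(F)$ as
$$\chi_X(\lambda)=\det(\lambda I-X)=\lambda^n+c_1(X)\lambda^{n-1}+\dots+c_n(X),$$
and denote similarity by $\sim$. A matrix is \emph{cyclic} if it is similar to a companion matrix. Thus cyclic matrices with equal characteristic polynomials are similar. This section is devoted to the following result.

\begin{theorem}\label{lin}
Let $F$ be a field with at least $8$ elements, let $n\ge3$, and let $A\in M_n(F)$ be cyclic. If $n=3$, assume that the derivative of $\chi_A$ is not the zero polynomial. Suppose that $T\in M_n(F)$ has trace zero and that $\rank(T-\mu I)\ge2$ for all $\mu\in F$. Then
$$T=A_1-A_2$$
for some $A_1,A_2\sim A$.
\end{theorem}

Throughout the section, $|F|\ge8$, and $e_1,\dots,e_n$ are the standard column vectors. A matrix $H=(h_{il})$ is \emph{Hessenberg} if $h_{il}=0$ for $i>l+1$. It is \emph{unreduced} if, in addition, all its subdiagonal entries $h_{l+1,l}$ are nonzero; it is then cyclic. Expanding the determinant gives, for Hessenberg $H$,
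\begin{equation}\label{exp}
\chi_H=\sum_{\mathcal P}\prod_{J\in\mathcal P}h_J.
\end{equation}
Here $\mathcal P$ runs over the partitions of $\{1,\dots,n\}$ into intervals, $h_{\{i\}}=\lambda-h_{ii}$, and $h_{\{i,\dots,l\}}=-h_{il}h_{i+1,i}\cdots h_{l,l-1}$ for $i<l$.

The first lemma is classical.

\begin{lemma}\label{row}
If $H$ is an unreduced $n\times n$ Hessenberg matrix, then $\xi\mapsto\chi_{H+e_1\xi}$ is an affine bijection from the row vectors onto the monic polynomials of degree $n$.
\end{lemma}

\begin{proof}
By \eqref{exp}, the map is affine and the coefficient of $\xi_l$ is a polynomial of degree exactly $n-l$.
\end{proof}

In particular, we can prescribe both the characteristic polynomial and the subdiagonal of an unreduced Hessenberg matrix. The second lemma is essentially due to Breaz \cite[Lemma 2.6]{Br}; see also \cite{KM}.

\begin{lemma}\label{simple}
Let $A,B\in M_n(F)$ be cyclic, and suppose that $\chi_A$ has a simple root $\mu\in F$. Then every nonscalar $T\in M_n(F)$ with $\tr T=\tr A+\tr B$ equals $A'+B'$ for some $A'\sim A$ and $B'\sim B$.
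\end{lemma}

\begin{proof}
By the rational canonical form, we may assume that $T$ is Hessenberg, with subdiagonal entries in $\{0,1\}$ and $t_{21}=1$. Pick $\nu\in F\setminus\{0,1\}$. Let $G$ be a Hessenberg matrix with all subdiagonal entries equal to $\nu$ and $\chi_G=\chi_A/(\lambda-\mu)$, and set $A_0=[\mu]\oplus G$. As $T-A_0$ is unreduced, Lemma \ref{row} provides $\xi$ with $T-A_0+e_1\xi\sim B$. Comparing traces gives $\xi_1=0$. Since $\mu$ is not an eigenvalue of $G$, we have $A_0-e_1\xi\sim A_0\sim A$.
\end{proof}

In the next three lemmas, $A$ and $T$ are as in Theorem \ref{lin}. We take $T$ to be the direct sum of the companion matrices of its invariant factors, in order of decreasing size. Each block has ones on the subdiagonal and the coefficients in the last column. The rank condition leaves two possibilities:
\begin{itemize}
\item the first block has size at least $3$, in which case we set $j=2$;
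\item the first two blocks have size $2$, in which case we set $j=3$.
\end{itemize}
In both cases $Te_1=e_2$, $t_{j+1,j}=1$, and $n\ge j+1$. If $j=3$, then $T^2\in FT+FI$.

\begin{lemma}\label{large}
Theorem \ref{lin} holds if $n\ge j+2$.
\end{lemma}

\begin{proof}
Fix nonzero $a,b\in F$ with $a-b=1$. We look for $X$ such that $X+aT\sim A$ and $X+bT\sim A$. Since $\tr T=0$, we have
\begin{align*}
c_1(X+sT)&=c_1(X),\\
c_2(X+sT)&=c_2(X)+\ell_2(X)s+c_2(T)s^2,\\
c_3(X+sT)&=c_3(X)+\ell_3(X)s-\tr\bigl(X(T^2+c_2(T)I)\bigr)s^2+c_3(T)s^3,
\end{align*}
where $\ell_2(X)=-\tr(XT)$ and $\ell_3(X)$ does not depend on $s$. If $j=3$, the coefficient of $s^2$ in the last line is a fixed linear combination of $c_1(X)$ and $\ell_2(X)$. The equations
$$c_i(X+aT)=c_i(X+bT)=c_i(A),\qquad i=1,\dots,j,$$
can therefore be solved successively, and uniquely, for the unknowns $c_i(X)$ and $\ell_i(X)$. Let $\gamma_i$ be the value found for $c_i(X)$. As $a\ne0$, the formulas also show the following.

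\smallskip
$(*)$ \emph{Suppose that $c_i(X)=\gamma_i$ for $i\le j$. Then the elements $c_i(X+aT)$, $i\le j$, determine the elements $c_i(X+bT)$, $i\le j$. If the former are equal to $c_i(A)$, so are the latter.}
\smallskip

Next we find monic polynomials $g,h$ of degrees $j-1$ and $n-j$ such that $h(0)\ne0$ and
$$\lambda gh=\lambda^n+\gamma_1\lambda^{n-1}+\dots+\gamma_j\lambda^{n-j}+\text{lower terms}.$$
If $n\ge2j$, take $g=\lambda^{j-2}(\lambda-x)$. This determines the $j$ coefficients of $h$ after the leading one, and the last of them is $x^j+\gamma_1x^{j-1}+\dots+\gamma_j$. Choose $x$ so that this is nonzero, and let any remaining coefficients of $h$ be $1$.

Otherwise $n=5$ and $j=3$. In characteristic $2$ we may assume that $\gamma_1=c_1(A)\ne0$, replacing $A$ by $A+I$ at the outset if necessary. For $h=\lambda^2+x\lambda+y$, the values $\gamma_1,\gamma_2$ determine $g$, and the remaining condition reads
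$$(\gamma_1-2x)y=\gamma_3-\gamma_2x+\gamma_1x^2-x^3.$$
It has a solution $y\ne0$ for all but at most four $x\in F$.

Pick $\nu\in F\setminus\{0,-a,-b\}$. Let $G,N$ be Hessenberg matrices with characteristic polynomials $g,h$ and all subdiagonal entries equal to $\nu$. Set $M=[0]\oplus G\oplus N$ and
$$\mathcal L=\{e_1\xi+e_2\eta\mid \xi_1=0,\ \eta_1=\dots=\eta_j=0\}.$$
For $Z\in\mathcal L$ we have $\chi_{M+Z}=\lambda gh$, so $(*)$ applies to $X=M+Z$. Moreover, $X+aT$ and $X+bT$ are unreduced Hessenberg matrices. It thus suffices to show that the map $\Psi\colon\mathcal L\to F^{2n-1-j}$ given by
$$\Psi(Z)=\bigl(c_2(X+aT),\dots,c_n(X+aT),\,c_{j+1}(X+bT),\dots,c_n(X+bT)\bigr)$$
is surjective. The entries of $Z$ enter \eqref{exp} only through intervals that contain $2$, so $\Psi$ is affine. Since $\dim\mathcal L=2n-1-j$, we only have to prove that it is injective.

Let $Z=e_1\xi+e_2\eta\in\mathcal L$ satisfy $\Psi(Z)=\Psi(0)$. Let $s\in\{a,b\}$ and $H=M+sT$. By $(*)$, $\chi_{H+Z}=\chi_H$. As $\chi$ is affine on $H+\mathcal L$, its differential at $H$ vanishes on $Z$. This differential also vanishes on all commutators with $H$. Since $He_1=se_2$, it therefore vanishes on
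$$sZ-[H,e_1\eta]=e_1(s\xi+\eta H).$$
Lemma \ref{row} now gives $\eta M+s(\xi+\eta T)=0$ for both $s=a$ and $s=b$. Hence $\eta M=0$. As $N$ is invertible, $\eta=0$, and then $\xi=0$.
\end{proof}

There remain the two cases with $n=j+1$. Write $p=\chi_A$ and $u=s^2-s$, where $s$ is now an indeterminate. If $n=3$, set
$$\varepsilon=c_3(T),\qquad \Phi(s,\lambda)=p(\lambda)+u\bigl(c_2(T)\lambda+\varepsilon s\bigr).$$
If $n=4$ and $j=3$, then both invariant factors of $T$ are equal to some $\lambda^2+\tau\lambda+d$, and $2\tau=0$ because $\tr T=0$. In this case set
$$c=c_1(A),\qquad\beta=\tau(\tau+c),\qquad\kappa=cd+\beta\tau,\qquad\varepsilon=\beta d,$$
$$\Phi(s,\lambda)=p(\lambda)+u\bigl((\tau^2+2d)\lambda^2+\kappa\lambda+d^2u+\varepsilon s\bigr).$$
With $z=\lambda^2+\tau s\lambda+ds^2$, a comparison of the terms of degrees $4$ and $3$ shows that
\begin{equation}\label{quad}
\Phi=z^2+z\bigl(c\lambda+(\beta-2d)s\bigr)+Q(s,\lambda),\qquad\deg Q\le2.
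\end{equation}
In both cases, let $w$ be the rational function $\Phi/u$.

\begin{lemma}\label{reduce}
Let $n=j+1$. Suppose that $w(s_1,\lambda_1)=w(s_2,\lambda_2)$ for some $s_i,\lambda_i\in F$ such that $0,1,s_1,s_2$ are distinct. Then Theorem \ref{lin} holds for $A$ and $T$.
\end{lemma}

\begin{proof}
We construct a Hessenberg matrix $X$ with $X\sim X+T\sim A$. Set
$$x_{21}=-s_1,\quad x_{11}=\lambda_1,\quad x_{n,n-1}=-s_2,\quad x_{nn}=\lambda_2-s_2t_{nn}.$$
If $n=4$, also set $x_{32}=1$ and $x_{23}=0$. Whatever the other entries are, $X$ and $X+T$ are unreduced, and $\lambda_i$ is an eigenvalue of $X+s_iT$.

Complete the diagonal so that $\tr X=\tr A$. For $i=2,\dots,n-1$ in turn, \eqref{exp} shows that $c_i(X+sT)$ equals
$$-(s-s_1)x_{1i}-(s-s_2)x_{n-i+1,n}$$
plus terms that involve only entries already chosen. As $s_1\ne s_2$, we can choose these two entries so that $c_i(X)=c_i(X+T)=c_i(A)$. Finally, choose $x_{1n}$ so that $c_n(X)=c_n(A)$.

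Put $D(s,\lambda)=\chi_{X+sT}(\lambda)-\Phi(s,\lambda)$. Then $D(0,\lambda)=0$ and $D(1,\lambda)$ is a constant, which we must show to be zero.

We claim that $\deg D\le2$. For $n=3$, both $\chi_{X+sT}$ and $\Phi$ have the leading form $\det(\lambda I-sT)$. For $n=4$ we have
$$\det(\lambda I-sT)=z^2,\qquad\adj(\lambda I-sT)=z\bigl((\lambda+\tau s)I+sT\bigr).$$
So the quartic part of $\chi_{X+sT}$ is $z^2$, and its cubic part $-\tr(X\adj(\lambda I-sT))$ is divisible by $z$. By \eqref{quad}, $D$ is the sum of $z(x\lambda+x's)$, for some $x,x'\in F$, and terms of degree at most $2$. The coefficients of $\lambda^3$ and $\lambda^2$ in $D(0,\lambda)$ and $D(1,\lambda)$ give $x=x'=0$. This proves the claim.

Since $D(0,\lambda)$ and $D(1,\lambda)$ are constant, the claim implies that $D\in F[s]$. Let $w_0=w(s_1,\lambda_1)$. The polynomial $D+w_0u$ has degree at most $2$ and vanishes at $0,s_1,s_2$. Thus $D=-w_0u$, which vanishes at $s=1$.
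\end{proof}

To find such points we use the classical tangent construction on a curve of genus one.

\begin{lemma}\label{points}
If $n=j+1$, then there exist $s_i,\lambda_i$ as in Lemma \ref{reduce}.
\end{lemma}

\begin{proof}
Suppose that $F$ is finite. For each of the at least six $s\in F\setminus\{0,1\}$, the function $w(s,\cdot)$ is a polynomial of degree $n\le4$, so it takes at least $|F|/4$ values. Hence two of these functions share a value. If $\varepsilon=0$, then $w(s,\lambda)=w(1-s,\lambda)$ and the lemma is clear as well. So let $F$ be infinite and $\varepsilon\ne0$. For $n=4$ this implies that $\tau,\beta,d\ne0$ and that $F$ has characteristic $2$.

If $n=3$, let $S$ be the projective plane with coordinates $(s:\lambda:y)$, let $\tilde\Phi$ be the homogenization of $\Phi$, and let $\tilde u=s(s-y)y$. If $n=4$, regard $z$ as a further coordinate and let $S\subset\mathbb P^3$ be the smooth quadric $zy=\lambda^2+\tau s\lambda+ds^2$. In this case let $\tilde\Phi$ be the quadratic form in $s,\lambda,z,y$ that homogenizes \eqref{quad}, and let $\tilde u=s(s-y)$. In both cases the chart $y=1$ of $S$ is the $(s,\lambda)$-plane. Let $\omega$ be transcendental over $F$, and let $C\subset S$ be the curve $\tilde\Phi=\omega\tilde u$ over $F(\omega)$. We show that $C$ is smooth by considering three kinds of geometric points.

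(a) \emph{Points with $\tilde u=0$.} The curve $\tilde u=0$ on $S$ consists of three lines or of two smooth conics. These meet only at the point $s=y=0$, where $\tilde\Phi\ne0$. Hence the points in question are finite in number, they are algebraic over $F$, and the differential of $\tilde u$ on $S$ is nonzero at each of them. As $\omega$ is transcendental, the differential of $\tilde\Phi-\omega\tilde u$ is nonzero too.

(b) \emph{Points with $y=0$ and $\tilde u\ne0$.} Here $n=4$, and we work in the chart $s=1$. The coordinate $\lambda$ is algebraic over $F$, and the equation of $C$ expresses $\omega$ as a monic quadratic polynomial in $z$ over $\overline F$. So $z$ is transcendental over $F$. We may use $y,z$ as local coordinates on $S$, and $\partial\lambda/\partial y=z/\tau$ at our point. The partial derivative of $\tilde\Phi-\omega(1-y)$ with respect to $y$ is then a polynomial in $z$ over $\overline F$ with leading term $(c/\tau+1)z^2=\beta\tau^{-2}z^2$. It is therefore nonzero.

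(c) \emph{Points with $y=1$ and $u\ne0$.} At a singular point of this kind both partial derivatives of $w$ vanish, that is,
\begin{align*}
(2s-1)p(\lambda)&=\varepsilon u^2,&p'(\lambda)&=-c_2(T)u&&\text{if }n=3,\\
p(\lambda)&=d(d+\beta)u^2,&p'(\lambda)&=\kappa u&&\text{if }n=4.
\end{align*}
If $s$ were algebraic over $F$, then so would be $\lambda$ and $\omega=w(s,\lambda)$. Thus $s$ is transcendental over $F$.

Let $n=3$. The rational function $\varepsilon u^2/(2s-1)$ has degree $4$, which is not a multiple of $3$, so it is not of the form $p(v)$ with $v\in F(s)$. The first equation is thus an irreducible cubic equation for $\lambda$ over $F(s)$. But the second equation has degree at most $2$ and is nontrivial because $p'\ne0$, a contradiction.

Let $n=4$. If $\lambda$ is algebraic over $F$, the equations force $d=\beta$ and $\kappa=0$, whereas $d=\beta$ gives $\kappa=\beta^2/\tau\ne0$. If $\lambda$ is transcendental, then $\kappa^2p=d(d+\beta)(p')^2$ as polynomials. Differentiation gives $\kappa^2p'=0$, which together with $p'(\lambda)=\kappa u$ yields $\kappa=0$ and $p'=0$. Then $c=0$ and $\kappa=\beta\tau\ne0$, again a contradiction.

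Hence $C$ is a smooth plane cubic or a smooth intersection of two quadrics in $\mathbb P^3$, and so it has genus one. Its function field is $F(s,\lambda)$, with $\omega$ identified with $w$. For $P\in C$, let $\phi(P)$ be the unique point such that the divisor $\phi(P)+(n-1)P$ is linearly equivalent to a hyperplane section. Then $\phi\colon C\to C$ is a morphism defined over $F(\omega)$. Over the algebraic closure it is multiplication by $1-n$ followed by a translation, so its degree is $(n-1)^2>1$ (see \cite[Chapter III]{Si}).

Let $s',\lambda'\in F(s,\lambda)$ be the pullbacks of $s,\lambda$ under $\phi$. Then $w(s',\lambda')=w(s,\lambda)$. As a function on $C$, $s$ is nonconstant and $s'$ has larger degree than $s$, so $0,1,s,s'$ are distinct. Since $F$ is infinite, there is a point of $F^2$ at which $s'$ and $\lambda'$ are defined and these four functions take distinct values. Evaluating at this point proves the lemma.
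\end{proof}

\noindent{\em Proof of Theorem \ref{lin}.} Apply Lemma \ref{large} if $n\ge j+2$, and Lemmas \ref{reduce} and \ref{points} if $n=j+1$.\hfill$\Box$

\medskip
The following example explains why matrices of rank one will need a separate argument.

\begin{example}
Let $\chi_A$ be irreducible and let $T=v\xi$ have rank one. If $A_2\sim A$, then $v,A_2v,\dots,A_2^{n-1}v$ is a basis. In this basis $A_2$ is an unreduced Hessenberg matrix and $v=e_1$. By Lemma \ref{row}, $\chi_{A_2+T}\ne\chi_A$. So $T$ is not a difference of two matrices similar to $A$.
\end{example}

\section{Main theorem}

By a \emph{noncommutative polynomial} we mean an element $f$ of a free algebra $F\langle X_1,\dots,X_d\rangle$. Its \emph{image} $f(\mathcal A)$ in an $F$-algebra $\mathcal A$ is the set of all its \emph{values} $f(Y)$, $Y\in\mathcal A^d$. If $f(\mathcal A)=\{0\}$, then $f$ is an \emph{identity} of $\mathcal A$. The image in $M_n(F)$ is closed under similarity. It consists of trace zero matrices when $f$ is a sum of commutators, so only these matrices can be represented for all $f$.

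Let $f$ have degree $m\ge1$. For algebraically closed fields of characteristic $0$, the case $k=3$, $n\ge m-1$ of the next theorem is \cite[Theorem 3.1]{BS2}. For the same fields, the case $k=2$ is proved in \cite[Corollary 2.11 and Theorem 3.2]{BV} for $n\ge(p_1-1)(p_2-1)$, where $p_1<p_2$ are primes greater than $\lceil m/2\rceil$. Both proofs pass through matrices of prime size. We will use upper triangular matrices instead.

\begin{theorem}\label{main}
Let $f$ be a noncommutative polynomial of degree $m\ge1$ over a field $F$ that is infinite or has at least $(m+1)^3$ elements, and let $n>m/2$. Let $k\ge2$, and let $\alpha_1,\dots,\alpha_k\in F$ be nonzero with $\alpha_1+\dots+\alpha_k=0$. Let $T\in M_n(F)$ have trace zero; if $k=2$, assume that $T$ is not a nonzero scalar matrix. Then
$$T=\alpha_1A_1+\dots+\alpha_kA_k$$
for some $A_1,\dots,A_k\in f(M_n(F))$.
\end{theorem}

The extra assumption for $k=2$ holds automatically unless the characteristic of $F$ divides $n$. We will use three standard facts.

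\begin{enumerate}
\item[(I)] The algebra $UT_r(K)$ of upper triangular $r\times r$ matrices over a field $K$ has no nonzero identity of degree less than $2r$. This follows by linearizing and substituting the matrix units $E_{11},E_{12},E_{22},\dots,E_{rr}$; see \cite[Section 1.4]{R}.
\item[(II)] A nonzero commutative polynomial over $K$ of degree less than $|K|$ takes a nonzero value at some point with coordinates in $K$.
\item[(III)] Two companion matrices of the same size differ by a matrix of rank at most one. Two rank one matrices of the same size and trace are similar.
\end{enumerate}

From now on, $F$ and $f$ are as in Theorem \ref{main}. Since $\sum\alpha_i=0$, we may and do assume that $f$ has zero constant term. Let $r\ge0$ be the largest integer such that $f$ is an identity of $UT_r(\overline F)$, where $UT_0=\{0\}$. By (I), $2r\le m$, and hence $n\ge r+1$.

The next two lemmas produce cyclic values of $f$. They rest on a graded substitution and on an induction that adjoins a zero row and column. Both devices are also used by Rowen and Vishne \cite{RV}.

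\begin{lemma}\label{lead}
Let $N\ge r+1$ and $P=E_{12}+\dots+E_{N-1,N}+E_{N1}$. There are diagonal matrices $D_i,D_i',C\in M_N(\overline F)$, with $C$ invertible, such that
$$f(D_1+tD_1'P,\dots,D_d+tD_d'P)\equiv t^rCP^r\pmod{t^{r+1}}.$$
\end{lemma}

\begin{proof}
Regard the diagonal entries of the $D_i$ and $D_i'$ as indeterminates. The left-hand side equals $\sum_ht^hC_hP^h$ with $C_h$ diagonal. Let $g_h$ be the first diagonal entry of $C_h$. Conjugation by $P$ shows that the other diagonal entries arise from $g_h$ by permuting the indeterminates. It is therefore enough to prove that $g_h=0$ for $h<r$ and that $g_r\ne0$.

An entry of a product of matrices is a sum over walks on the set of indices. For $h\le r$, the polynomial $g_h$ collects the walks from $1$ to $h+1$ in which each step is of the form $i\to i$ or $i\to i+1$. So it is the $(1,h+1)$ entry of $f$ evaluated at generic upper bidiagonal matrices of size $h+1$. This gives $g_h=0$ for $h<r$.

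Now evaluate $f$ at arbitrary elements of $UT_{r+1}(\overline F)$, and group the walks according to the set of indices they visit. A set of $h+1$ indices contributes a value of $g_h$. As $f$ is not an identity of $UT_{r+1}(\overline F)$, we conclude that $g_r\ne0$.
\end{proof}

For a $d$-tuple $Y$ of $N\times N$ matrices, set
$$\Delta_N(Y)=\det f(Y)\cdot\det\bigl[e_1,f(Y)e_1,\dots,f(Y)^{N-1}e_1\bigr].$$
This is a polynomial of degree at most $mN(N+1)/2$ in the entries of $Y$. If $\Delta_N(Y)\ne0$, then $f(Y)$ is invertible and cyclic.

\begin{lemma}\label{cyc}
For every $N\ge r+1$, the polynomial $\Delta_N$ is nonzero and $f(M_N(F))$ contains an invertible cyclic matrix. Moreover, $\Delta_{r+1}$ remains nonzero when restricted to the space $\mathcal B$ of tuples $(D_i+D_i'P)_{i=1}^d$ with $D_i,D_i'$ diagonal of size $r+1$.
\end{lemma}

\begin{proof}
If $N=r+1$, then $CP^r=CP^{-1}$ is invertible and has $e_1$ as a cyclic vector. So $\Delta_N$ does not vanish identically on the line given by Lemma \ref{lead}, and this line lies in $\mathcal B$.

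Let $N>r+1$. The first factor of $\Delta_N$ is nonzero by Lemma \ref{lead}. By induction, $f(M_{N-1}(\overline F))$ contains an invertible cyclic matrix $B$. Then $[0]\oplus B$ is a cyclic value of $f$, and one of its conjugates has $e_1$ as a cyclic vector. Hence the second factor is nonzero too.

If $F$ is infinite or $N\le m+1$, then $\deg\Delta_N<|F|$ and (II) completes the proof. Assume, therefore, that $|F|=q$ is finite and $N>m+1$. Put $\rho=r+1$ and write $N=l\rho+N'$ with $\rho\le N'<2\rho$. Then $N'\le m+1$, so $l\ge1$ and there is an invertible cyclic $A'\in f(M_{N'}(F))$. Write $B^{[i]}$ for the matrix obtained by raising each entry of $B$ to the power $q^i$. For tuples $Y$ of $\rho\times\rho$ matrices, consider the polynomial
$$\Theta(Y)=\Delta_\rho(Y)\cdot\det\chi_{A'}(f(Y))\cdot\prod_{1\le i\le l/2}\det\bigl(f(Y)\otimes I-I\otimes f(Y)^{[i]}\bigr).$$

We check that $\Theta\ne0$. The second factor is nonzero at $Y=0$. If $r\ge1$, then on the line of Lemma \ref{lead} each matrix in the product is congruent to $t^rCP^r\otimes I$ modulo $t^{r+1}$, so its determinant is nonzero. If $r=0$, then $f(Y)$ is a nonconstant commutative polynomial, and so it differs from its $q^i$th power.

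Furthermore,
$$\deg\Theta\le m\rho^2\Bigl(3+\sum_{1\le i\le l/2}q^i\Bigr)\le3m\rho^2q^{l-1}<q^l,$$
because $3m\rho^2\le\frac34m(m+2)^2<(m+1)^3\le q$. By (II), $\Theta(Y)\ne0$ for some tuple $Y$ over the field $K$ with $q^l$ elements. Let $B=f(Y)$, and let $B'\in f(M_{l\rho}(F))$ be its image under the natural embedding $M_\rho(K)\to M_{l\rho}(F)$. Over $K$,
$$A'\oplus B'\sim A'\oplus B^{[0]}\oplus\dots\oplus B^{[l-1]}.$$
The summands on the right are invertible and cyclic. Their characteristic polynomials are pairwise coprime, as we see from $\Theta(Y)\ne0$ by applying the automorphisms of $K$ over $F$. Hence $A'\oplus B'\in f(M_N(F))$ is invertible and cyclic.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.} We may assume that $T\ne0$, so $n\ge2$. Note that a cyclic matrix $A\in M_n(F)$ has two conjugates whose difference is nonscalar, for instance two Hessenberg conjugates with different subdiagonals. Consequently, from any matrix we can subtract a given nonzero multiple of a suitable conjugate of $A$ so that the result is nonscalar.

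Suppose first that $n\ge r+2$. By Lemma \ref{cyc}, $f$ has a value $A=[0]\oplus B$ with $B\in M_{n-1}(F)$ invertible and cyclic. Then $A$ is cyclic and $0$ is a simple root of $\chi_A$. Choose $A_3,\dots,A_k\sim A$ so that $T-\sum_{i\ge3}\alpha_iA_i$ is nonscalar; for $k=2$ this is our assumption on $T$. This matrix has trace $(\alpha_1+\alpha_2)\tr A$. By Lemma \ref{simple} it equals $\alpha_1A_1+\alpha_2A_2$ with $A_1,A_2\sim A$, as required.

For the rest of the proof let $n=r+1$. Then $r\ge1$ and $n\le m$, so
\begin{equation}\label{deg}
mn(n+1)<|F|.
\end{equation}
Since $f$ is an identity of $UT_{n-1}(\overline F)$, its values on $UT_n(\overline F)$ are multiples of $E_{1n}$. They are not all zero, and by (II) the same holds over $F$. In view of (III), \emph{every trace zero matrix of rank at most one is a value of $f$.} We distinguish four cases.

\smallskip
\emph{Case 1: $T$ is scalar.} Then $k\ge3$. For $Y\in\mathcal B$ and $\alpha\in F\setminus\{0\}$, let $Y_\alpha\in\mathcal B$ be obtained by multiplying the $(n,1)$ entry of each matrix in $Y$ by $\alpha$. As $m<2n$, a closed walk contributing to $\tr f(Y)$ either stays at one index or goes around the cycle $1\to\dots\to n\to1$ exactly once. The walks of the first kind contribute zero in total, because $r\ge1$. Thus $\tr f(Y_\alpha)=\alpha\tr f(Y)$.

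By Lemma \ref{cyc}, \eqref{deg}, and (II), there is a tuple $Y\in\mathcal B$ over $F$ with $\Delta_n(Y_{\alpha_2})\Delta_n(Y_{-\alpha_1})\ne0$. Put $A_1=f(Y_{\alpha_2})$ and $A_2=f(Y_{-\alpha_1})$. The matrices $T-\alpha_1A_1$ and $\alpha_2A_2$ are cyclic and have the same trace. After conjugating $A_1$ and $A_2$ separately, we may assume that both are companion matrices. Their difference has trace zero and rank at most one, so it equals $\alpha_3A_3$ for a value $A_3$ of $f$. Take $A_i=0$ for $i>3$.

\smallskip
\emph{Case 2: $T$ is nonscalar and $n=2$.} Then $T\sim E_{21}+xE_{12}$ for some $x\in F$, and $\alpha_1^{-1}E_{21}$ and $\alpha_2^{-1}xE_{12}$ are values of $f$. Take $A_i=0$ for $i>2$.

\smallskip
\emph{Case 3: $T$ is nonscalar, $n\ge3$, and $k\ge3$.} Let $A$ be a cyclic value of $f$. Choose $A_4,\dots,A_k\sim A$ so that $T'=T-\sum_{i\ge4}\alpha_iA_i$ is nonscalar. Let $S$ be the companion matrix of
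$$\lambda^n-(\alpha_1+\alpha_2)(\tr A)\lambda^{n-1}+\lambda,$$
a polynomial with the simple root $0$. Two applications of Lemma \ref{simple} give
$$T'=S'+\alpha_3A_3,\qquad\alpha_1A=S''-\alpha_2A''$$
with $S',S''\sim S$ and $A_3,A''\sim A$. Conjugating the second equation, we obtain $S'=\alpha_1A_1+\alpha_2A_2$ with $A_1,A_2\sim A$.

\smallskip
\emph{Case 4: $T$ is nonscalar, $n\ge3$, and $k=2$.} After dividing $T$ by $\alpha_1$, we have to write it as a difference of two values.

Suppose that $T=\mu I+R$ with $\rank R=1$. If $\mu=0$, then both $T$ and $0$ are values. If $\mu\ne0$, the polynomial $\det(f(Y)+\mu I)-\det f(Y)$ has degree at most $mn$ and is nonzero at $Y=0$. Multiplying it by $\Delta_n$ and using \eqref{deg} and (II), we find a cyclic value $A$ that is not similar to $A+\mu I$. By (III), there are $A_1,A_2\sim A$ such that $R'=A_1-(A_2+\mu I)$ has rank one. Since $\tr R'=-n\mu=\tr R$, we have $R'\sim R$, and so $A_1-A_2\sim T$.

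Finally, suppose that $\rank(T-\mu I)\ge2$ for all $\mu\in F$, and let $A$ be a cyclic value of $f$. Theorem \ref{lin} applies unless $n=3$ and $\chi_A'=0$. In that situation $F$ has characteristic $3$ and $\tr A=0$, and $T$ is cyclic by the rank condition. By (III), $T=A_1-A_2$ where $A_1\sim A$ and $A_2$ has trace zero and rank at most one. Both are values of $f$.\hfill$\Box$

\medskip
When $F$ is infinite and $T$ is nonscalar, the inequality $n>m/2$ served only to ensure that $n\ge r+1$. In this situation the conclusion therefore holds for every $f$, of any degree, that is not constant on $UT_n(F)$.

We end by showing that Theorem \ref{main} is sharp in three respects.

\begin{example}
(a) \emph{The bound on $n$.} Let $2\le n\le m/2$. By the Amitsur--Levitzki theorem, the standard polynomial of degree $2n$ is an identity of $M_n(F)$. Its product with $X_1^{m-2n}$ has degree $m$ and image $\{0\}$.

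(b) \emph{The number of summands.} For $n\ge2$, the nilpotent Jordan block of size $n$ is not a scalar multiple of a square. So one summand does not suffice for $f=X_1^2$.

(c) \emph{Scalar matrices for $k=2$.} Let $p$ be a prime, $F=\mathbb F_p(t)$, and $f=X_1^{p^2}$. Let $n$ be any positive integer that is divisible by $p$ but not by $p^2$. Then $tI$ has trace zero. The characteristic polynomial of each value of $f$ has its coefficients in $F_0=\mathbb F_p(t^{p^2})$. If $tI=A_1-A_2$ for two values $A_1,A_2$, then $\chi_{A_2}(\lambda)=\chi_{A_1}(\lambda+t)$. Comparing the coefficients of $\lambda^{n-p}$ gives an equation of degree $p$ for $t$ over $F_0$, since $\binom np\equiv n/p\not\equiv0\pmod p$. This is impossible, as $t$ has degree $p^2$ over $F_0$.
\end{example}

\end{document}
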